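\documentclass[11pt]{amsart}

\title{A Short Proof of the Power Saving for Monic Minkowski Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\OK{\mathcal{O}_K}

\begin{document}

\begin{abstract}
We give a short proof of Lavine's theorem that, for each monic $f\in\Z[x]$ of degree $k\geq2$, arbitrarily large finite sets $A\subset\R$ satisfy $|f(A)|\leq|A|^{k-c}$, where $c=c(f)>0$ and $f(A)$ is formed from sumsets and product sets. The proof uses no units or regulators. Given totally real fields of bounded root discriminant, it needs only a count of lattice points in a box, a geometric series, and the pigeonhole principle.
\end{abstract}

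\maketitle

\section{Introduction}

For a finite subset $A$ of a commutative ring, let $A^j$ be the set of products of $j$ elements of $A$, with $A^0=\{1\}$. A polynomial $f(x)=\sum_{j=0}^ka_jx^j\in\Z[x]$ then defines the \textit{Minkowski polynomial}
\[
f(A)=\Bigl\{\sum_{j=0}^k\operatorname{sgn}(a_j)\sum_{\ell=1}^{|a_j|}p_{j,\ell}\;:\;p_{j,\ell}\in A^j\Bigr\}.
\]
Thus $x^2+x$ gives $AA+A$, and $x^2+2x$ gives $AA+A+A$.

Balog \cite{Balog} conjectured that $|AA+A|\geq|A|^2$ for sets of positive reals. Roche-Newton, Ruzsa, Shen, and Shkredov \cite{RRSS} found counterexamples, but left open whether the exponent $2$ could be lowered. After Bloom, Sawin, Schildkraut, and Zhelezov (BSSZ) \cite{BSSZ} refuted the sum-product conjecture over $\R$, their construction was adapted to this question by Roche-Newton, Schildkraut, and Warren \cite{RSW}, who treated $AA+A+A$, and by Lavine \cite{Lavine}, who proved the following.

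\begin{theorem}[Lavine]\label{thm:main}
For every monic $f\in\Z[x]$ of degree $k\geq2$ there is a constant $c=c(f)>0$ such that
\[
|f(A)|\leq|A|^{k-c}
\]
holds for finite sets $A\subset\R$ of arbitrarily large size.
\end{theorem}

Our purpose is to give a simpler proof. Both \cite{Lavine} and \cite{RSW} use the BSSZ set, which is a box of units times a box of algebraic integers. The estimates for that set in \cite{BSSZ} rest on Dirichlet's unit theorem, a bound for the regulator from the Dedekind zeta function, a separation lemma for units, and volume bounds for slices of a cube. None of these is needed here. We assign to each algebraic integer the smallest dyadic box containing its conjugates, and take $A$ to consist of those whose box has a given volume.

Several ingredients come from earlier work. The use of Martinet's fields for sum-product problems is due to BSSZ, and the idea of making the lower-order terms negligible by a separation of scales is from \cite{Lavine,RSW}. The closest precedent for avoiding units is a pair of proofs generated by GPT-5.5 Pro and reported by Huang \cite[Section 4]{Huang}. They bound $A+A$ and $AA$ using the algebraic integers in an $L^p$ region with $p$ small, where, as Huang notes, the counting is more involved than for boxes. The new step in this note is the weighted count \eqref{eq:count}, which allows us to work with boxes alone.

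\section{Background}

We quote one result beyond textbook algebraic number theory. It comes from \cite{Martinet}, and is also the starting point of \cite{BSSZ,Huang,Lavine,RSW}.

\begin{theorem}[Martinet]\label{thm:martinet}
There is an absolute constant $D\geq1$ and there are totally real number fields $K$ of arbitrarily large degree $d$ whose discriminants satisfy $\Delta_K^{1/2}\leq D^d$.
\end{theorem}

Let $K$ be such a field, with embeddings $\sigma_1,\dots,\sigma_d:K\to\R$. The map $\sigma=(\sigma_1,\dots,\sigma_d)$ identifies the ring of integers $\OK$ with a lattice of covolume $\Delta_K^{1/2}$ in $\R^d$ (see \cite[Chapter I, \S5]{Neukirch}). For a vector $t=(t_1,\dots,t_d)$ of positive integers, put
\[
B(t)=\{\alpha\in\OK:|\sigma_i(\alpha)|\leq t_i\text{ for all }i\}
\quad\text{and}\quad v(t)=t_1\cdots t_d.
\]
The following count is standard, and the case of cubes is \cite[Lemma 3.3]{BSSZ}. We include the proof, whose first half is Blichfeldt's averaging argument \cite{Blichfeldt}.

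\begin{lemma}\label{lem:box}
We have $D^{-d}v(t)\leq|B(t)|\leq3^dv(t)$.
\end{lemma}

\begin{proof}
Translate $\prod_i[0,t_i]$ by a uniformly random point of a fundamental domain of the lattice. The expected number of lattice points in the translate is $v(t)\Delta_K^{-1/2}$, so some translate contains at least $D^{-d}v(t)$ of them. Subtracting one of these points from each of them gives as many elements of $B(t)$.

If $\lfloor\sigma_i(\alpha)\rfloor=\lfloor\sigma_i(\beta)\rfloor$ for all $i$, where $\alpha,\beta\in\OK$, then the norm of $\alpha-\beta$ is an integer of absolute value less than $1$, and so $\alpha=\beta$. Hence $|B(t)|\leq\prod_i(2t_i+1)\leq3^dv(t)$.
\end{proof}

\section{Sketch of the Proof}

In this section we ignore factors $C^d$ with $C$ depending only on $k$. Let $G$ be a geometric progression of ratio $2$ and length $Y$, and consider the boxes $B(t)$ with every $t_i\in G$. There are $Y^d$ of them, but $v(t)$ takes at most $dY$ values. So about $Y^d$ boxes share one value $v(t)=M$, and if they do not overlap too much, their union has about $Y^dM$ points.

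A product of $k$ such boxes lies in a box $B(u)$ with every $u_i\in G^k$ and $v(u)=M^k$. Since $|G^k|\leq kY$, there are again only about $Y^d$ choices of $u$. If the first term of $G$ is large enough, doubling $u$ makes room for the lower-order terms of $f$. We therefore expect
\[
|A|\approx Y^dM\quad\text{and}\quad|f(A)|\lesssim Y^dM^k,
\]
a saving of $Y^{(k-1)d}$ over $|A|^k$. For a large constant $Y$ this outweighs the ignored factors. As in the example of Balog and Wooley \cite{BalogWooley} that underlies \cite{BSSZ}, the saving comes from a geometric progression. Here the progression consists of side lengths, so it does not have to be found among the units of $K$.

To handle the overlaps, we give each box $B(t)$ the weight $1/v(t)$. The total weight of the boxes containing a given point is then bounded by a product of geometric series.

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
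Write $f(x)=\sum_{j=0}^ka_jx^j$ and $L=\sum_{j=0}^k|a_j|$. Since $k\geq2$, we can fix a positive integer $Y$ with $6kY(4D/Y)^k\leq1/2$. Set
\[
X=2^{(k-1)Y}L,\qquad T=2^YX,\qquad G=\{2X,4X,\dots,2^YX\},
\]
so that $LT^{k-1}=X^k$. These choices depend only on $f$. Now take a field $K$ from Theorem \ref{thm:martinet} whose degree is large enough that $dY\leq2^d$.

Let $B=B(T,\dots,T)$. For $\alpha\in B$, let $r_i(\alpha)$ be the least element of $G$ that is at least $|\sigma_i(\alpha)|$, and put
\[
h(\alpha)=r_1(\alpha)\cdots r_d(\alpha).
\]

We first find a large level set of $h$. If $t_1,\dots,t_d\in G$, then $B(t)$ consists of the $\alpha\in B$ with $r_i(\alpha)\leq t_i$ for all $i$. Summing the lower bound of Lemma \ref{lem:box} over the $Y^d$ such vectors $t$ and exchanging the order of summation gives
\begin{equation}\label{eq:count}
\Bigl(\frac YD\Bigr)^d
\leq\sum_{t_1,\dots,t_d\in G}\frac{|B(t)|}{t_1\cdots t_d}
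=\sum_{\alpha\in B}\ \prod_{i=1}^d\ \sum_{\substack{s\in G\\ s\geq r_i(\alpha)}}\frac1s
\leq\sum_{\alpha\in B}\frac{2^d}{h(\alpha)}.
\end{equation}
Every value of $h$ has the form $2^mX^d$ with $1\leq m\leq dY$, so $h$ takes at most $2^d$ values. By the pigeonhole principle, for one of these values $M$ the set $\mathcal A=\{\alpha\in B:h(\alpha)=M\}$ satisfies
\begin{equation}\label{eq:lower}
\frac{|\mathcal A|}{M}\geq\Bigl(\frac Y{4D}\Bigr)^d.
\end{equation}

Next we cover $f(\mathcal A)$ by boxes. As $f$ is monic, each $z\in f(\mathcal A)$ can be written as $z=\alpha_1\cdots\alpha_k+\beta$, where $\alpha_1,\dots,\alpha_k\in\mathcal A$ and $\beta$ is a signed sum of fewer than $L$ products, each of at most $k-1$ elements of $\mathcal A$. Put $u_i=r_i(\alpha_1)\cdots r_i(\alpha_k)$. Then
\[
|\sigma_i(\alpha_1\cdots\alpha_k)|\leq u_i
\quad\text{and}\quad
|\sigma_i(\beta)|\leq LT^{k-1}=X^k\leq u_i,
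\]
so $z\in B(2u)$. Moreover $v(u)=h(\alpha_1)\cdots h(\alpha_k)=M^k$, so $|B(2u)|\leq6^dM^k$ by Lemma \ref{lem:box}. Each $u_i$ has the form $2^mX^k$ with $1\leq m\leq kY$, so there are at most $(kY)^d$ possible vectors $u$. Together with \eqref{eq:lower} and the choice of $Y$, this gives
\begin{equation}\label{eq:upper}
|f(\mathcal A)|\leq(6kY)^dM^k
\leq\Bigl(6kY\Bigl(\frac{4D}Y\Bigr)^k\Bigr)^d|\mathcal A|^k
\leq2^{-d}|\mathcal A|^k.
\end{equation}

Finally, let $c=1/\log_2(3T)$, which depends only on $f$. Since $|\mathcal A|\leq|B|\leq(3T)^d$, we have $|\mathcal A|^c\leq2^d$, and hence $|f(\mathcal A)|\leq|\mathcal A|^{k-c}$. As $f(\mathcal A)$ is nonempty, \eqref{eq:upper} also gives $|\mathcal A|\geq2^{d/k}$, which tends to infinity with $d$. The embedding $\sigma_1$ preserves sums, products, and cardinalities, so $A=\sigma_1(\mathcal A)\subset\R$ is the required set.
\end{proof}

\begin{remark}
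As observed in \cite{RSW}, the set $AA+A+A$ contains translates of both $A+A$ and $AA$. The case $f(x)=x^2+2x$ of the argument above is therefore also a proof of the BSSZ theorem that $\max\{|A+A|,|AA|\}\leq|A|^{2-c}$ for arbitrarily large $A\subset\R$.
\end{remark}

\end{document}
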